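\documentclass{amsart}

\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{$(1,1)$-knots with many incompressible surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed orientable 3-manifold with a Heegaard torus.
Eudave-Mu\~noz asked whether the complement of a $(1,1)$-knot in $M$ can contain
two nonisotopic closed meridionally incompressible surfaces, and suggested that it
cannot. We show that for every $n$ there is a $(1,1)$-knot in $M$ whose complement
contains $2^n$ such surfaces, one of each genus from $2n$ to $2n+2^n-1$. We also
show that the genera which occur for a given $(1,1)$-knot in $S^3$ are bounded in
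terms of its knot Floer homology: a surface of genus $g\geq 2$ forces the rank to be
at least $4g+3$.
\end{abstract}

\maketitle

\section{Introduction}

Once it is known which knots of a family have an incompressible surface in their
complement, the next problem is to find how many such surfaces a single knot can
have. In this paper we consider this problem for $(1,1)$-knots, the knots which meet
each solid torus of a genus one Heegaard splitting in a single boundary parallel arc.

The $(1,1)$-knots in $S^3$ whose complement contains an essential torus are the
satellite knots of Morimoto and Sakuma \cite{MS}. Eudave-Mu\~noz \cite{E1}
constructed $(1,1)$-knots with closed meridionally incompressible surfaces of any
higher genus. Each of his surfaces bounds a neighborhood of a toroidal graph, which
is a chain of curves on parallel Heegaard tori joined by monotone arcs. In \cite{E3}
he proved that all closed meridionally incompressible surfaces for $(1,1)$-knots
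arise in this way. Surfaces with meridional boundary were treated later by
Eudave-Mu\~noz and Ram\'{\i}rez-Losada \cite{ER}.

The problem left open in \cite{E3} is whether the knot determines the surface. It is
proposed there, as the natural conjecture, that a $(1,1)$-knot has at most one closed
meridionally incompressible surface up to isotopy. Saito \cite{S2} proved this for
satellite $(1,1)$-knots in $S^3$. Uniqueness is known to fail in larger families.
There are tunnel number one knots with many disjoint surfaces \cite{E2}, and there
are 3-bridge knots and $(1,2)$-knots with surfaces of unbounded genus \cite{EN},
\cite{E4}.

We show that the conjecture is false in every manifold with a Heegaard torus, and
that there is no bound on the number of surfaces (Theorem 1). In the other
direction, we show that the rank of the knot Floer homology of a $(1,1)$-knot in
$S^3$ bounds the genus of all its closed meridionally incompressible surfaces
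(Theorem 2).

The idea of the construction is the following. A $(1,1)$-knot is obtained by capping
off a 2-braid in a thickened torus (compare \cite{CM}). Keeping one strand fixed, we
record the other as a path in $\R^2-\Z^2$. A toroidal graph for the knot comes from a
way of writing this path, up to homotopy, as a sequence of segments, each close to
twice a primitive vector. The triangle spanned by the doubles of two basis vectors
has three sides of this kind and no lattice point in its interior. A chain of such
triangles then gives two sequences of different lengths for the same path. This is
similar to the way in which different continued fractions give different surfaces
for a 2-bridge knot in the work of Hatcher and Thurston \cite{HT}.

For the bound on the genus, we read a toroidal graph as a sequence of curves and arcs
in the twice punctured torus, in the spirit of \cite{S1}. We then show that
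intersection numbers are convex along this sequence.

Our results settle the uniqueness question, but not the larger problem, raised in
\cite{ER}, of describing the incompressible surfaces of all tunnel number one knots.
We also do not claim that the surfaces we exhibit are the only ones for our knots.

\section{Statement of results}

Let $T$ be a torus, $I=[0,1]$, and $M=R_0\cup (T\times I)\cup R_1$, where $R_0$ and
$R_1$ are solid tori attached along $T\times\{0\}$ and $T\times\{1\}$. So $M$ is
$S^3$, $S^1\times S^2$ or a lens space. Let $\lambda$ and $\mu$ be the slopes on $T$
of the meridians of $R_0$ and $R_1$. We write $\Delta$ for the geometric intersection
number of two slopes. An arc in $T\times I$ is {\it straight} if it is transverse to
the tori $T\times\{t\}$.

Let $k$ be a knot in $M$, and $S$ a closed orientable surface of positive genus in
$M-k$. Then $S$ is {\it meridionally incompressible} if every disk $D$ in $M$ with
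$D\cap S=\partial D$, and with $\partial D$ essential in $S$, meets $k$ at least
twice. Such a surface is incompressible in $M-k$ and is not parallel to
$\partial N(k)$.

We recall some definitions from \cite{E1}, \cite{E3}. Let $g\geq 2$. Call a sequence
of slopes $\gamma_1,\dots,\gamma_g$ {\it admissible} if any two consecutive terms of
$$\lambda,\ \gamma_1,\ \dots,\ \gamma_g,\ \mu$$
have $\Delta\geq 2$. Given such a sequence and levels $0=t_1<\dots<t_g=1$, realize
$\gamma_i$ by a simple closed curve in $T\times\{t_i\}$. Join $\gamma_i$ to
$\gamma_{i+1}$ by a straight arc $\alpha_i$, with these arcs pairwise disjoint. The
resulting graph $\Gamma$ is a {\it toroidal graph of type $g$}. Its regular
neighborhood $N(\Gamma)$ is a handlebody of genus $g$, made of solid tori
$N(\gamma_i)$ and 1-handles $N(\alpha_i)$. Let $\eta(\gamma_i)$ be the annulus
$N(\gamma_i)\cap(T\times\{t_i\})$.

A knot $k\subset T\times I$ is {\it level} with respect to $\Gamma$ if:
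\begin{enumerate}
\item $k\cap (T\times\{t_i\})$ lies in the interior of $\eta(\gamma_i)$, and is one
arc for $i=1,g$ and two arcs for the other values of $i$;
\item between the levels $t_i$ and $t_{i+1}$, the knot consists of two straight arcs
in the interior of $N(\alpha_i)$.
\end{enumerate}
In this case a cocore of each 1-handle meets $k$ twice. Cut $k$ at these disks, and
close up the pieces by arcs in the disks. This gives a knot $k_i$ in each solid torus
$N(\gamma_i)$. The knot $k$ is {\it well wrapped} if each $k_i$ has wrapping number
at least 2, that is, if $k_i$ meets every meridian disk of $N(\gamma_i)$ at least
twice.

We use the following two results of Eudave-Mu\~noz. The first is Theorem 2 of
\cite{E3} (see Theorems 4.1 and 5.1 of \cite{E1}). The second is Theorem 3 of
\cite{E3}, together with the remark which precedes it.

\begin{known}
If $k$ is level with respect to a toroidal graph $\Gamma$ and is well wrapped, then
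$\partial N(\Gamma)$ is meridionally incompressible in $M-k$.
\end{known}

\begin{known}
Let $k$ be a $(1,1)$-knot in $M$, and $S\subset M-k$ a closed meridionally
incompressible surface of genus $g\geq 2$. Then, after an isotopy,
$S=\partial N(\Gamma)$ for a toroidal graph $\Gamma$ of type $g$, with respect to
which $k$ is level and well wrapped.
\end{known}

Our main result is the following.

\begin{theorem}
Let $d_1,\dots,d_n$ be positive integers. There is a $(1,1)$-knot $k$ in $M$ such
that, for every subset $J\subset\{1,\dots,n\}$, the complement $M-k$ contains a
closed meridionally incompressible surface of genus
$$2n+\sum_{j\in J}d_j .$$
If $M=S^3$, then $k$ is hyperbolic.
\end{theorem}

Taking first $n=1$, and then $d_j=2^{j-1}$, we get:

\begin{corollary}
In each of the manifolds $M$ the following hold.
\begin{enumerate}
\item For every $g\geq 3$ there is a $(1,1)$-knot whose complement contains closed
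meridionally incompressible surfaces of genus $2$ and of genus $g$.
\item For every $n\geq 1$ there is a $(1,1)$-knot whose complement contains a closed
meridionally incompressible surface of each genus $g$ with $2n\leq g<2n+2^n$.
\end{enumerate}
\end{corollary}

The knots are explicit. An example in $S^3$ with surfaces of genus 2 and 3 is given
at the end of Section 3.

The next theorem shows that no single $(1,1)$-knot in $S^3$ can realize all large
genera, in contrast with the $(1,2)$-knots mentioned in the introduction.

\begin{theorem}
Let $k$ be a $(1,1)$-knot in $S^3$ whose complement contains a closed meridionally
incompressible surface of genus $g\geq 2$. Then
$$\operatorname{rank}\widehat{HFK}(k)\geq 4g+3 .$$
\end{theorem}

\section{Proof of Theorem 1}

Identify $T$ with $\R^2/\Z^2$, let $\pi:\R^2\to T$ be the projection, and put
$O=\pi(0)$. Slopes are then primitive vectors of $\Z^2$ up to sign, and
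$\Delta(u,v)=\vert\det(u,v)\vert$. Let $0<\epsilon<1/4$; its value will be chosen
later. A point of $\R^2$ is {\it near} a lattice point if their distance is less than
$\epsilon$.

Let $\omega:I\to\R^2-\Z^2$ be a piecewise linear path whose endpoints are near
lattice points. Define $k(\omega)\subset T\times I$ as the union of the two straight
arcs
$$\{O\}\times I\qquad\text{and}\qquad \{(\pi\omega(t),t): t\in I\},$$
together with the segments of length less than $\epsilon$ which join their endpoints
in $T\times\{0\}$ and in $T\times\{1\}$. This is a $(1,1)$-knot. A homotopy of
$\omega$ in $\R^2-\Z^2$, with endpoints fixed, moves the second arc through straight
arcs disjoint from the first. So it changes $k(\omega)$ only by an isotopy.

Let $v_1,\dots,v_g$ be primitive vectors. We say that $\omega$ {\it follows}
$v_1,\dots,v_g$ if it is a concatenation
$$\omega=\sigma_1\rho_1\sigma_2\cdots\rho_{g-1}\sigma_g,$$
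and there are lattice points $P_0,\dots,P_g$, with $P_i-P_{i-1}=2v_i$, such that:
\begin{enumerate}
\item $\sigma_i$ is a line segment of irrational slope, from a point near $P_{i-1}$
to a point near $P_i$;
\item $\rho_i$ is a path, possibly constant, which stays near $P_i$.
\end{enumerate}

\begin{claim}
Suppose that $\omega$ follows an admissible sequence $v_1,\dots,v_g$, and that
$4\epsilon\vert v_i\vert<1$ for all $i$. Then the complement of $k(\omega)$ contains
a closed meridionally incompressible surface of genus $g$.
\end{claim}

\begin{proof}
Let $\gamma_i$ be the closed geodesic in $T$ through $O$ with direction $v_i$.
Adjacent lifts of $\gamma_i$ to the plane are at distance $1/\vert v_i\vert$, so the
closed $2\epsilon$-neighborhood $A_i$ of $\gamma_i$ is an annulus. Its interior
contains the closed disk $B$ of radius $\epsilon$ about $O$.

Choose levels $0=t_1<\dots<t_g=1$ and a small $\delta>0$, and extend the product
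structure slightly into $R_0$ and $R_1$. Put $\gamma_i$ at level $t_i$, and join
consecutive curves by disjoint straight arcs in $int\,B\times I$. This gives a
toroidal graph $\Gamma$, for which we can take
$$N(\Gamma)=(B\times I)\cup\bigcup_{i=1}^g A_i\times[t_i-\delta,t_i+\delta].$$

The set $\pi(\sigma_i)$ lies in $int\,A_i-\{O\}$. It is an embedded arc, because
$\sigma_i$ has irrational slope. The path $\pi\rho_i$ lies in $int\,B-\{O\}$. So by
changing only the heights of the points of the second strand, we can arrange that:
\begin{enumerate}
\item $\pi(\sigma_i)$ lies at level $t_i$, for $1<i<g$;
\item $\sigma_1$ is traversed in the interval $[0,\delta]$, and $\sigma_g$ in
$[1-\delta,1]$;
\item the rest of the strand consists of straight arcs in $int\,B\times I$.
\end{enumerate}
Perturb the strand $\{O\}\times I$ so that it contains a very short horizontal arc at
each level $t_i$ with $1<i<g$, and is straight elsewhere.

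It remains to arrange the two ends. The part of the knot in $A_1\times[0,\delta]$
consists of an arc $a$ at level $0$, followed by a 2-braid. This braid is the trace
of $\partial a$ under an isotopy $h_t$ of $A_1$ which fixes $\partial A_1$. The arcs
$h_t(a)\times\{t\}$ sweep out a disk. Across this disk, this part of the knot is
isotopic to the single arc $h_\delta(a)\times\{\delta\}$. Move that arc back to level
$0$, extending the two strands vertically inside $B\times I$. Do the same at the
other end. The knot is now level with respect to $\Gamma$.

Since $P_i-P_{i-1}=2v_i$, the knot $k_i$ is homologous in $N(\gamma_i)$ to twice the
core. Then it meets every meridian disk at least twice. So $k(\omega)$ is well
wrapped, and Theorem A applies.
\end{proof}

We now find a homotopy class which follows two different sequences. Let $e_0,e_1$ be
any basis of $\Z^2$, and for $i\geq 1$ define
$$e_{i+1}=e_{i-1}+2e_i,\qquad f_i=e_i-e_{i-1}.$$
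We have $\det(e_i,e_{i+1})=-\det(e_{i-1},e_i)$. So each pair $e_{i-1},e_i$ is a
basis, and all the vectors $e_i$ and $f_i$ are primitive. As $f_{i+1}=e_i+e_{i-1}$,
we have
\begin{equation}\label{long}
\Delta(f_i,f_{i+1})=2 .
\end{equation}
The coefficient of $e_1$ in $e_2,e_3,e_4,\dots$ is $2,5,12,\dots$, and then
\begin{equation}\label{short}
\Delta(e_0,e_m)\geq 2\qquad\text{for } m\geq 2 .
\end{equation}

\begin{claim}
For every $m\geq 2$ and every $\epsilon$ there are two paths in $\R^2-\Z^2$,
homotopic with endpoints fixed, such that one follows $-e_0,e_m$ and the other
follows $f_1,\dots,f_m$.
\end{claim}

\begin{proof}
For $1\leq i\leq m$, let $Q_i$ be the interior of the triangle with vertices $0$,
$2e_{i-1}$ and $2e_i$. In the basis $e_{i-1},e_i$ it is the set
$\{x>0,\ y>0,\ x+y<2\}$, so it contains no lattice point.

The vector $e_{i+1}$ is a positive combination of $e_{i-1}$ and $e_i$. This has two
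consequences. First, the angles of the triangles at $0$ are nested, so there is a
point $o$ near $0$ which lies in all the $Q_i$. Second, $Q_i$ and $Q_{i+1}$ lie on
the same side of their common edge $[0,2e_i]$. So for $1\leq i<m$ there is a point
$z_i$ near $2e_i$ which lies in $Q_i\cap Q_{i+1}$. Choose also $z_0\in Q_1$ near
$2e_0$, and $z_m\in Q_m$ near $2e_m$. These are all open conditions, so we can assume
that the segment between any two of the chosen points has irrational slope.

The points $z_{i-1}$, $o$ and $z_i$ lie in the convex set $Q_i$. Then the segment
$z_{i-1}z_i$ is homotopic in $\R^2-\Z^2$ to the polygonal path $z_{i-1}\,o\,z_i$. It
follows that
$$z_0\,z_1\cdots z_m\ \simeq\ z_0\,o\,z_1\,o\,z_2\cdots z_{m-1}\,o\,z_m
\ \simeq\ z_0\,o\,z_m .$$
The first of these paths follows $f_1,\dots,f_m$, and the last follows $-e_0,e_m$.
\end{proof}

We call the pair of sequences in Claim 2 the {\it block} of length $m$ determined by
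the basis $e_0,e_1$. Its {\it short} sequence is $-e_0,e_m$, and its {\it long}
sequence is $f_1,\dots,f_m$. We use the same words for the two paths.

\begin{claim}
Given $m\geq 2$ and a finite set $W$ of primitive vectors, there is a block of length
$m$ such that $\Delta(v,w)\geq 2$ for every vector $v$ of the block and every
$w\in W$.
\end{claim}

\begin{proof}
Start with any block of length $m$. Choose a primitive vector $u$ which is not
parallel to any vector of the block or of $W$. The map $\tau(v)=v+\det(u,v)\,u$ is in
$SL_2(\Z)$, so its powers take blocks to blocks. We have
$$\det(\tau^Nv,w)=\det(v,w)+N\det(u,v)\det(u,w),$$
and the coefficient of $N$ is not zero. So the image of the block under $\tau^N$ is
as required for large $N$.
\end{proof}

Now let $d_1,\dots,d_n$ be given. Apply Claim 3 successively to choose $n$ blocks.
The $j$-th block has length $d_j+2$, and for it we take $W$ to consist of $\lambda$,
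$\mu$ and the vectors of the earlier blocks. After this, choose $\epsilon$ so that
$4\epsilon\vert v\vert<1$ for all the vectors $v$ of all the blocks, and take the
paths given by Claim 2.

Translate the two paths of each block by a common lattice vector, so that those of
the $j$-th block begin near the lattice point near which those of the preceding block
end. Join that terminal point to this initial point by a fixed path in $\R^2-\Z^2$
which stays near the lattice point.

For $J\subset\{1,\dots,n\}$, let $\omega_J$ be the concatenation which uses the long
path of the $j$-th block if $j\in J$, and the short path otherwise. By Claim 2 all
the paths $\omega_J$ are homotopic with endpoints fixed. So all the knots
$k(\omega_J)$ are isotopic to one $(1,1)$-knot $k$.

The path $\omega_J$ follows a sequence of $2n+\sum_{j\in J}d_j$ vectors. Consecutive
vectors in the same block have $\Delta\geq 2$ by (\ref{long}) and (\ref{short}). The
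inequalities between different blocks, and those involving $\lambda$ and $\mu$, hold
by the choice of the blocks. So the sequence is admissible, and Claim 1 gives a
surface of the required genus in $M-k$.

Finally, suppose that $M=S^3$. The knot $k$ is not trivial and is not a torus knot,
since the exteriors of those knots contain no closed incompressible surface of genus
at least 2. By Saito's theorem \cite{S2}, the only closed meridionally incompressible
surface in the complement of a satellite $(1,1)$-knot is its companion torus. So $k$
is not a satellite, and it is hyperbolic by Thurston's hyperbolization theorem. This
proves Theorem 1.

\bigskip

\noindent{\bf Example.} Take $\lambda=(1,2)$ and $\mu=(1,1)$, so that $M=S^3$. Take
the block of length 3 determined by $e_0=(1,0)$ and $e_1=(0,1)$. Its slopes, and the
successive intersection numbers from $\lambda$ to $\mu$, are
$$
\begin{array}{lll}
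\text{short:} & (1,0),\ (2,5), & \quad\Delta=2,\ 5,\ 3;\\
\text{long:} & (-1,1),\ (1,1),\ (1,3), & \quad\Delta=3,\ 2,\ 2,\ 2 .
\end{array}
$$
Both sequences are admissible. So for small $\epsilon$, the knot $k(z_0\,o\,z_3)$ is
a hyperbolic $(1,1)$-knot in $S^3$ with closed meridionally incompressible surfaces
of genus 2 and of genus 3.

\section{Proof of Theorem 2}

By Theorem B we can assume that $k$ is level and well wrapped with respect to a
toroidal graph $\Gamma$ of type $g$. Take
$N(\gamma_i)=\eta(\gamma_i)\times[t_i-\delta,t_i+\delta]$, and take the 1-handles to
meet the level tori in disks. For $1<i<g$, tilt the two arcs of $k$ at level $t_i$
inside $N(\gamma_i)$, so that they become straight. Then $k$ consists of an arc $a_0$
at level $0$, an arc $a_g$ at level $1$, and a 2-braid between them.

By following the braid we identify all the pairs $(T\times\{t\},\ \text{two points})$
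with a single pair $(T,\{p,q\})$. This identification preserves slopes. We get the
following isotopy classes of arcs and curves in $T-\{p,q\}$.

\begin{enumerate}
\item Arcs $a_0,\dots,a_g$ from $p$ to $q$. The first and the last are the arcs
above. For $0<i<g$, the arc $a_i$ joins the two points of $k$ in a level disk of
$N(\alpha_i)$.
\item Curves $c_0,\dots,c_{g+1}$. For $1\leq i\leq g$, the curve $c_i$ is the core of
the annulus complementary to $\eta(\gamma_i)$ in its level torus. The curve $c_0$ is
a meridian of $R_0$ disjoint from $a_0$, and $c_{g+1}$ is a meridian of $R_1$
disjoint from $a_g$.
\end{enumerate}

Consecutive terms of the sequence
$$c_0,\ a_0,\ c_1,\ a_1,\ \dots,\ c_g,\ a_g,\ c_{g+1}$$
are disjoint, and $\Delta(c_i,c_{i+1})\geq 2$ for $0\leq i\leq g$. Represent all of
them by geodesics for a complete hyperbolic metric of finite area on $T-\{p,q\}$. Put
$x=c_{g+1}$. For a term $y$ of the sequence, let $F(y)$ be the number of transverse
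intersections of $y$ with $x$.

\begin{claim}
$F(c_i)+F(c_{i+1})\geq 2F(a_i)$, for $0\leq i\leq g$.
\end{claim}

\begin{proof}
We can assume that $F(a_i)>0$. Cut $T$ along $a_i$. This gives a torus $T'$ with one
boundary component, which is divided by $p$ and $q$ into two copies of $a_i$. The
curve $x$ is cut into $F(a_i)$ arcs.

We show first that these arcs are essential in $T'$. If not, an outermost inessential
arc is parallel to a segment $s\subset\partial T'$ whose interior contains no point
of $x$. If $s$ contains neither $p$ nor $q$, then $x$ and $a_i$ form a bigon, which
is not possible for geodesics. If $s$ contains exactly one of them, say $p$, then its
endpoints are the two copies of the point of $x\cap a_i$ closest to $p$ along $a_i$.
The arc then closes up to give all of $x$, so $x$ bounds a disk in $T$, which is
false. If $s$ contains both $p$ and $q$, then its interior contains a whole copy of
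$a_i$, and so a point of $x$, again a contradiction.

Collapsing $a_i$ to a point turns each of these arcs into an essential simple closed
curve in a torus, of some slope $r$. The curves $c_i$ and $c_{i+1}$ are disjoint from
$a_i$, so the arc meets them at least $\Delta(r,c_i)+\Delta(r,c_{i+1})$ times in
total. If $r$ is the slope of one of the two curves, this number is
$\Delta(c_i,c_{i+1})\geq 2$. Otherwise both summands are positive, and the number is
again at least 2. Adding over all the arcs gives the claim.
\end{proof}

\begin{claim}
$F(a_{i-1})+F(a_i)\geq 2F(c_i)$, for $1\leq i\leq g$.
\end{claim}

\begin{proof}
We can assume that $F(c_i)>0$. Cut $T$ along $c_i$. This gives an annulus $A$, which
contains $a_{i-1}$ and $a_i$. In the solid torus $A\times[-1,2]$ consider the knot
$$\kappa=(a_{i-1}\times\{0\})\cup(\{p,q\}\times[0,1])\cup(a_i\times\{1\}).$$
By construction the pair $(A\times[-1,2],\kappa)$ is homeomorphic to
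$(N(\gamma_i),k_i)$, so $\kappa$ has wrapping number at least 2.

The curve $x$ is cut into $F(c_i)$ arcs in $A$. Let $\beta$ be one of them. The disk
$D=\beta\times[-1,2]$ meets $\kappa$ in
$\vert\beta\cap a_{i-1}\vert+\vert\beta\cap a_i\vert$ points, and it is enough to show
that this number is at least 2.

If $\beta$ joins the two components of $\partial A$, then $D$ is a meridian disk, and
we are done. Otherwise $\beta$ cuts off a disk from $A$. This disk contains $p$ or
$q$, since $x$ and $c_i$ form no bigon. So $D$ cuts off a ball which meets $\kappa$.
The ball does not contain all of $\kappa$, for the wrapping number is not zero. Then
$\kappa$ crosses $D$ at least twice.
\end{proof}

Consider now the $2g+3$ numbers
$$F(c_{g+1}),\ F(a_g),\ F(c_g),\ F(a_{g-1}),\ \dots,\ F(a_0),\ F(c_0).$$
By Claims 4 and 5, the differences between consecutive terms do not decrease. The
first two numbers are $0$, and the third is at least $\Delta(\gamma_g,\mu)\geq 2$. So
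each of the last $2g+1$ differences is at least 2, and
$$F(c_0)\geq 4g+2 .$$

The data $(T,c_0,c_{g+1},p,q)$ form a doubly pointed Heegaard diagram of genus one
for $k$. It is reduced, that is, each of its bigons contains $p$ or $q$. For a
reduced diagram of genus one the differential which defines $\widehat{HFK}$ vanishes,
so the rank of $\widehat{HFK}(k)$ is the number of intersection points of the two
curves (see \cite{GMM}, and Section 2 of \cite{GLV}). That number is $F(c_0)$. It is
odd, because in $S^3$ the two meridians have algebraic intersection number $\pm 1$.
So it is at least $4g+3$, which proves Theorem 2.

\end{document}
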